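\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\rm(\roman*)}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\post}{\operatorname{post}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Zippers and matings without iteration]{Zippers and matings for expanding Thurston maps without iteration}
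\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An, He, Li, and Zhong proved that some iterate of every expanding Thurston map admits a P-zipper. We remove the iterate. Our P-zipper comes from a sphere-filling arc that is a uniform limit of embeddings and semiconjugates a tent map to the given map. The same arc yields a non-crossing Peano curve semiconjugating $z\mapsto z^D$ to the map, for every large $D$. In contrast, the iterate cannot be removed from Meyer's mating theorem, or even bounded. For every $N$ we exhibit an expanding Thurston map of degree nine, with four postcritical points and no periodic critical points, none of whose first $N$ iterates is a mating of polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fundamental group of a fibered hyperbolic $3$-manifold acts on a circle, and this circle maps equivariantly onto the sphere at infinity \cite{CT07}. Calegari and Loukidou \cite{CL24} showed that such circles can be recovered from a \emph{zipper}, which is a pair of disjoint invariant path-connected subsets of the sphere. In a \emph{P-zipper} the two sides may meet, provided that they do not cross. The relation between zippers and sphere-filling curves is developed in \cite{CL26}.

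Expanding Thurston maps occupy the corresponding place on the other side of Sullivan's dictionary. Kameyama \cite{Kameyama03} gave a sufficient condition for such a map to be a factor of a circle covering. Meyer proved that every sufficiently high iterate $F$ of an expanding Thurston map has a Peano curve semiconjugating $z\mapsto z^{\deg F}$ to $F$ \cite[Theorem~1.1]{Meyer13}. He also proved that $F$ is a mating of two polynomials if there are no periodic critical points \cite[Theorem~1.2]{Meyer09}. Starting from Meyer's connections of tiles, An, He, Li, and Zhong constructed a P-zipper for a suitable iterate of every expanding Thurston map \cite[Theorem~A]{AHLZ}.

These three general existence theorems all pass to an iterate. Meyer asked whether this is necessary, and gave a map to which his construction does not apply \cite[Sections~1.3 and~10]{Meyer13}. That map is nevertheless a mating \cite[Section~3.2]{Wilkerson23}. The reason is that the equator of a mating may pass through a postcritical point many times, whereas Meyer's initial curve passes through it once. Wilkerson \cite{Wilkerson23} extended the unmating algorithm to such curves, assuming that one exists.

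In this article we show that the iterate is unnecessary for P-zippers, and also for Peano curves if the degree on the circle is allowed to increase. We then show that it is necessary for matings.

\subsection{P-zippers without iteration}
Let $I=[0,1]$, and let $T_D\colon I\to I$ be the tent map with $D$ laps, $T_D(s)=\dist(Ds,2\Z)$. We use the notion of P-zipper from \cite{AHLZ}, recalled in Definition~\ref{def:zipper}.

\begin{thmx}\label{A}
Every expanding Thurston map $f\colon S^2\to S^2$ admits a P-zipper. More precisely, for every sufficiently large integer $D$ there is a continuous surjection $\beta\colon I\to S^2$ with the following properties:
\begin{enumerate}
\item $f\circ\beta=\beta\circ T_D$.
\item There are embeddings $\beta^+,\beta^-\colon I\to S^2$ with disjoint images, both arbitrarily close to $\beta$ in the uniform metric.
\item The trees $Y^\pm=I$, the maps $f_\pm=T_D$, and the projections $\pi^\pm=\beta$ define a P-zipper for $f$.
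\end{enumerate}
\end{thmx}

Thus every assertion of \cite[Theorem~A]{AHLZ} holds for the map itself. Our tree models are intervals, and the two sides of the P-zipper are equal to $S^2$. In the construction of \cite{AHLZ} one tree model may be of this kind, but the other always branches; see \cite[Theorem~B]{AHLZ}. We do not know whether, without iteration, the sides can always be chosen to be proper subsets of the sphere.

\subsection{Invariant Peano curves}
Write $S^1=\R/\Z$ and $\mu_D(t)=Dt$. Traveling along $\beta$ and back gives a version of Meyer's theorem in which a large degree replaces the high iterate.

\begin{thmx}\label{B}
Let $f\colon S^2\to S^2$ be an expanding Thurston map. For every sufficiently large integer $D$ there is a continuous surjection $\gamma\colon S^1\to S^2$, which is a uniform limit of embeddings, such that
\[
f\circ\gamma=\gamma\circ\mu_D .
\]
\end{thmx}

\subsection{Maps that are not matings}
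The end circles and laminations in \cite[Theorems~B and~C]{AHLZ} carry dynamics of degree exactly $\deg f$. They are built from a connection of tiles which, in the absence of periodic critical points, exhibits $f$ as a mating \cite[Section~1.4]{Meyer09}. Our last theorem shows that this finer structure does require an iterate.

Regard $S^2$ as the quotient of $\R^2$ by the group of maps $z\mapsto\pm z+2w$, $w\in\Z^2$. For an odd integer $a\ge3$ and an even integer $b$, the matrix
\begin{equation}\label{eq:L}
L=\begin{pmatrix}a&b\\0&a\end{pmatrix}
\end{equation}
induces a map $f_{a,b}\colon S^2\to S^2$. It is an expanding Thurston map of degree $a^2$ with four postcritical points and no periodic critical points.

\begin{thmx}\label{C}
If $|b|\ge 27a^5$, then $f_{a,b}$ is not topologically conjugate to a mating of two polynomials. In particular, if $N\in\N$ and $b\ge81^{N+1}$ is even, then none of the first $N$ iterates of the degree nine map $f_{3,b}$ is topologically conjugate to a mating.
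\end{thmx}

So the iterate in Meyer's mating theorem cannot be bounded in terms of the degree and the number of postcritical points. The same is true of the iterate needed to satisfy the hypotheses of \cite[Theorems~B and~C]{AHLZ}. We know of no earlier example of an expanding Thurston map without periodic critical points that is not a mating.

Theorem~\ref{C} leaves two questions open. Our examples are not rational maps. Also, the proof applies to the Peano curves that come from an equator as in Definition~\ref{def:model}, and it does not exclude every semiconjugacy from $\mu_{\deg f}$.

\subsection{Strategy of the proofs}
Theorems~\ref{A} and~\ref{B} use Meyer's scheme of lifting a pseudo-isotopy under the iterates of $f$ \cite[Section~3]{Meyer13}. His first approximation traverses each edge of a preimage graph exactly once, and the iterate is needed to find such a curve in the correct isotopy class. We start from an arc and allow it to traverse an edge many times. The isotopy class is then no obstacle. The work lies in moving all folds of the resulting path to the preimages of the two endpoints; see Proposition~\ref{prop:fold}.

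For Theorem~\ref{C}, we cut the equator of a hypothetical mating at its visits to the postcritical set, as in the pinched curves of \cite{Kameyama03,Wilkerson23}. Each piece has a vector in $\Z^2$. The shear in \eqref{eq:L} forces horizontal pieces to outnumber the others by a factor proportional to $|b|$; see Proposition~\ref{prop:twist}. On the other hand, most horizontal pieces on the lower side must pass through one critical point, where they are nested. The map acts by a rotation on the pieces at a postcritical point, and this bounds the size of a nested family independently of $b$; see Proposition~\ref{prop:bound}.

\subsection{Organization of the article}
Section~\ref{sec:prelim} collects the definitions and the results that we quote. In Section~\ref{sec:fold} we fold an arc into its preimage. In Section~\ref{sec:zipper} we pass to the limit and prove Theorems~\ref{A} and~\ref{B}. Section~\ref{sec:mating} is independent of the preceding two and proves Theorem~\ref{C}.

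\section{Preliminaries}\label{sec:prelim}

\subsection{Thurston maps}
A \emph{Thurston map} is an orientation-preserving branched covering $f\colon S^2\to S^2$ of degree at least two whose postcritical set $\post f$ is finite. We write $\deg_f(z)$ for the local degree at $z$. The map is \emph{expanding} if, for some Jordan curve $J\supseteq\post f$, the largest diameter of a component of $S^2\smallsetminus f^{-n}(J)$ tends to zero. The closures of these components are the \emph{$n$-tiles}. Fix a visual metric $\rho$ for $f$, with expansion factor $\Lambda>1$. Then $n$-tiles have diameter $O(\Lambda^{-n})$ \cite[Proposition~8.4]{BM}.

\begin{lemma}\label{lem:facts}
Let $f$ be an expanding Thurston map.
\begin{enumerate}
\item There are $\delta,C>0$ such that $\diam X\le C\Lambda^{-n}$ whenever $n\ge0$, $X$ is connected, and $\diam f^n(X)<\delta$.
\item The iterated preimages of every point are dense in $S^2$.
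\item The sum of $\deg_f(z)$ over all fixed points $z$ equals $1+\deg f$.
\end{enumerate}
\end{lemma}

For (i), let $\delta$ be a Lebesgue number of the cover of $S^2$ by $0$-flowers. Then $X$ lies in an $n$-flower, and hence in a union of $n$-tiles with a common vertex \cite[Section~5.6]{BM}. Part (ii) holds because one half of the $n$-tiles contain an $n$-th preimage of the given point and every other $n$-tile meets one of these. Part (iii) is \cite[Theorem~1.1]{Li16}.

\subsection{Pseudo-isotopies}
A \emph{pseudo-isotopy} is a homotopy $H_t\colon S^2\to S^2$, $t\in I$, such that $H_0$ is the identity and $H_t$ is a homeomorphism for $t<1$. It is \emph{relative to} $Q$ if every $H_t$ fixes $Q$ pointwise. The next lemma is essentially \cite[Lemma~3.4]{Meyer13}. We include the proof to make clear that no invariant curve is needed.

\begin{lemma}\label{lem:lift}
Let $f$ be an expanding Thurston map, and let $H$ be a pseudo-isotopy relative to $\post f$. There are pseudo-isotopies $H^n$, with $H^0=H$, such that $f\circ H^{n+1}_t=H^n_t\circ f$. They satisfy $\sup_z\rho(H^n_1(z),z)=O(\Lambda^{-n})$, and
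\begin{equation}\label{eq:image}
H^n_1(f^{-n}(X))=f^{-n}(H_1(X))\quad\text{for every compact }X\subseteq S^2.
\end{equation}
\end{lemma}

\begin{proof}
An isotopy relative to $\post f$ lifts under $f$ to an isotopy relative to $f^{-1}(\post f)\supseteq\post f$ \cite[Proposition~11.3]{BM}. This defines $H^n_t$ inductively for $t<1$. For fixed $n$, a connected set is uniformly small if its image under $f^n$ is small. Since $f^n\circ H^n_t=H_t\circ f^n$, the maps $H^n_t$ converge uniformly as $t\to1$.

Cut $I$ into finitely many intervals, over each of which all tracks of $H$ have diameter less than $\delta$. Lemma~\ref{lem:facts}~(i) then gives the estimate. Finally, \eqref{eq:image} holds with $t<1$ in place of $1$. It passes to the Hausdorff limit because $f^n$ is open.
\end{proof}

\subsection{P-zippers}
Two compact connected sets $X^+,X^-\subseteq S^2$ \emph{cross} if they lie in a closed topological disk $\Delta$ such that $X^+\cap\partial\Delta$ and $X^-\cap\partial\Delta$ are disjoint linked pairs of points.

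\begin{definition}[{\cite[Section~4.1]{AHLZ}}]\label{def:zipper}
A \emph{P-zipper} for $f$ consists of nonempty path-connected sets $Z^\pm\subseteq S^2$ with $f^{-1}(Z^\pm)=Z^\pm=f(Z^\pm)$, path-connected spaces $Y^\pm$ with continuous self-maps $f_\pm$, and continuous surjections $\pi^\pm\colon Y^\pm\to Z^\pm$ with $\pi^\pm\circ f_\pm=f\circ\pi^\pm$. It is required that the $\pi^+$-image of a path in $Y^+$ never crosses the $\pi^-$-image of a path in $Y^-$.
\end{definition}

\subsection{Matings}
Take two monic polynomials of the same degree, with connected and locally connected Julia sets. Their \emph{formal mating} is obtained by gluing their dynamical planes along the circles at infinity. Their \emph{(topological) mating} is the quotient of the formal mating in which every closed external ray is collapsed to a point; see \cite[Section~3]{Meyer14}. The equivalence classes are connected. Hence a map that is topologically conjugate to a mating has the following structure, which is all that we will use.

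\begin{definition}\label{def:model}
An \emph{equatorial model} of $f$ is a triple $(g,\cE,\varphi)$ with the following properties. The map $g\colon\Sigma\to\Sigma$ is an orientation-preserving branched covering of a $2$-sphere. The set $\cE=g^{-1}(\cE)$ is a Jordan curve, identified with $S^1$ so that $g|_\cE=\mu_{\deg g}$. The map $\varphi\colon\Sigma\to S^2$ is a continuous surjection with connected fibers, and $\varphi\circ g=f\circ\varphi$.
\end{definition}

Preimages of connected sets under such a map $\varphi$ are connected. In particular, no fiber separates $\Sigma$, so the fibers are cell-like. We can therefore apply the approximation theorem for cell-like maps of surfaces; see \cite{Youngs48,Siebenmann72} and \cite[Section~25]{Daverman86}.

\begin{theorem}\label{thm:approx}
Let $\varphi\colon\Sigma\to S^2$ be a continuous surjection between $2$-spheres with connected fibers. For every open set $U\subseteq S^2$ and every continuous function $\varepsilon\colon U\to(0,\infty)$, there is a homeomorphism $\theta\colon\varphi^{-1}(U)\to U$ with $\dist(\theta(x),\varphi(x))<\varepsilon(\varphi(x))$ for all $x$. In particular, $\varphi$ has degree $\pm1$.
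\end{theorem}

\section{Folding an arc into its preimage}\label{sec:fold}

In this section we construct the first approximation of the arc $\beta$. Let $f$ be an expanding Thurston map.

\begin{lemma}\label{lem:ends}
There are distinct points $q_0,q_1,q_1'$ such that $f(q_0)=f(q_1')=q_0$ and $f(q_1)=q_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:facts}~(iii), there are at least two fixed points, and at most one of them has local degree $\deg f$. Let $q_0$ be a fixed point of smaller local degree. Let $q_1'$ be another preimage of $q_0$, and let $q_1$ be another fixed point.
\end{proof}

A continuous map $\tau\colon I\to I$ is a \emph{$D$-lap map} if there are points $0=s_0<\dots<s_D=1$ such that $\tau$ is weakly monotone on each $[s_{i-1},s_i]$, with $\tau(s_i)=0$ for even $i$ and $\tau(s_i)=1$ for odd $i$.

\begin{prop}\label{prop:fold}
For every sufficiently large integer $D$ there are an embedding $\beta_0\colon I\to S^2$, whose image $\cC$ contains $\post f$, a pseudo-isotopy $H$ relative to $\post f$, and a $D$-lap map $\tau$ such that $\beta_0(0)$ is fixed by $f$ and
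\[
H_1(\cC)=f^{-1}(\cC),\qquad f\circ H_1\circ\beta_0=\beta_0\circ\tau .
\]
\end{prop}

\begin{proof}
We treat the two parities of $D$ separately. In the notation of Lemma~\ref{lem:ends}, put $q=q_1$ for odd $D$ and $q=q_1'$ for even $D$. Let $Q=\post f\cup\{q_0,q\}$, so that $f(Q)\subseteq Q$. Let $\beta_0$ parametrize an arc $\cC\supseteq Q$ from $q_0$ to $q$. List the points of $Q$ in order along $\cC$ as $q_0=c_0,c_1,\dots,c_k=q$.

The set $G=f^{-1}(\cC)$ is a finite graph with vertex set $V=f^{-1}(Q)\supseteq Q$. Its faces are mapped homeomorphically onto the open disk $S^2\smallsetminus\cC$, so $G$ is connected. We say that $v\in V$ has \emph{height} $j$ if $f(v)=c_j$. Every edge joins two consecutive heights. At a vertex of height $0<j<k$ there are both ascending and descending edges. The vertices $q_0$ and $q$ have height $0$ or $k$.

Let $\cN$ be a regular neighborhood of $G$, made of a closed disk $B_v$ around each vertex and a band along each edge. Call an arc $\alpha$ \emph{normal} if it satisfies the following conditions:
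\begin{itemize}
\item $\alpha$ is the image of $\cC$ under a homeomorphism isotopic to the identity relative to $Q$;
\item $\alpha$ lies in the interior of $\cN$;
\item $\alpha$ meets each band in finitely many segments that run from end to end, parallel to the edge.
\end{itemize}
Normal arcs exist. Indeed, make $\cC$ polygonal, push it out of the disks complementary to $\cN$, make it transverse to a cross-cut of each band, and stretch a thin collar of that cross-cut over the band.

A normal arc determines an edge path in $G$. It meets the vertex disks in two end pieces, which terminate at $q_0$ and $q$, and in finitely many disjoint \emph{chords}. A chord is a \emph{peak} if both of its ends lie on descending bands, and a \emph{valley} if both lie on ascending bands.

We modify $\alpha$ by \emph{finger moves}. Let $\zeta$ be an arc in the interior of $\cN$ that avoids $Q$. Suppose that $\zeta$ starts on $\alpha$ in $B_v$ and is transverse to $\alpha$ there, then runs through the band of an edge $e=vw$ without meeting $\alpha$, and stops just inside $B_w$. Drag along $\zeta$ all the pieces of $\alpha$ that it meets. This is an isotopy supported near $\zeta$, and it produces a normal arc. For each point of $\zeta\cap\alpha$, the edge path acquires an excursion along $e$ and back.

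\smallskip
\emph{Step 1: traversing every edge.} If the edge path omits an edge, then by connectedness it omits an edge incident to a vertex that it visits. A finger move adds this edge. Finger moves never remove edges, so we may assume from now on that every edge is traversed.

\smallskip
\emph{Step 2: removing intermediate folds.} Suppose that there is a peak in $B_v$, where $v$ has height $0<j<k$. Cut $B_v$ along the chords that are not peaks, and let $W$ be the piece containing the given peak. We claim that $W$ meets an ascending band in a nondegenerate interval. This is clear if $W=B_v$. Otherwise, $W$ is bordered by a chord that is not a peak. This chord has an end on an ascending band, and the claim follows.

Join the peak to that interval by an arc in $W$ that meets each peak at most once, and perform the corresponding finger move. Each peak that is met is replaced by two chords in $B_v$ from a descending band to an ascending band, and by one peak at height $j+1$. No valley is created. Hence the sum of the numbers $k-\text{height}$ over all peaks strictly decreases. After finitely many moves, all peaks have height $k$. The symmetric procedure brings all valleys to height $0$ without creating peaks.

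The edge path now starts at height $0$ and reverses direction only at heights $0$ and $k$. It therefore consists of some number $D_1$ of \emph{laps}, each running monotonically between the extreme heights. The height of $q$ shows that $D_1$ has the parity under consideration.

\smallskip
\emph{Step 3: adding laps.} Choose a lap. Push a finger from its beginning along a parallel copy of the lap that is disjoint from $\alpha$ and $Q$, stopping just inside the disk where the lap ends. This adds two laps and no intermediate folds. We can thus reach every $D\ge D_1$ of the same parity as $D_1$.

\smallskip
There is a pseudo-isotopy relative to $V$ that collapses each $B_v$ to $v$ and projects each band onto its edge. Let $H$ be the isotopy carrying $\cC$ to $\alpha$, followed by this collapse. By Step~1, $H_1(\cC)=G$. By Steps~2 and~3, $\tau=\beta_0^{-1}\circ f\circ H_1\circ\beta_0$ is a $D$-lap map.
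\end{proof}

\section{The P-zipper and the Peano curve}\label{sec:zipper}

We now lift the pseudo-isotopy of Section~\ref{sec:fold} and pass to the limit.

\begin{prop}\label{prop:arc}
Let $f$ be an expanding Thurston map. For every sufficiently large integer $D$ there is a continuous surjection $\beta\colon I\to S^2$, which is a uniform limit of embeddings, such that $f\circ\beta=\beta\circ T_D$.
\end{prop}

\begin{proof}
Let $D\ge2$, and let $\beta_0$, $\cC$, $H$, and $\tau$ be given by Proposition~\ref{prop:fold}. With the lifts of Lemma~\ref{lem:lift}, define $\beta_{n+1}=H^n_1\circ\beta_n$. Induction and \eqref{eq:image} give
\[
f\circ\beta_{n+1}=\beta_n\circ\tau\quad\text{and}\quad\beta_n(I)=f^{-n}(\cC).
\]
By the estimate in Lemma~\ref{lem:lift}, the maps $\beta_n$ converge uniformly to a map $\beta_\infty$, and $f\circ\beta_\infty=\beta_\infty\circ\tau$. Each $\beta_n$ is the limit as $t\to1$ of the embeddings $H^{n-1}_t\circ\dots\circ H^0_t\circ\beta_0$. Hence $\beta_\infty$ is a uniform limit of embeddings. The set $\beta_n(I)$ contains $f^{-n}(\beta_0(0))$. These finite sets increase with $n$ and have dense union, so $\beta_\infty$ is surjective.

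It remains to replace $\tau$ by $T_D$. Consider the complete metric space of continuous nondecreasing maps $\psi\colon I\to I$ fixing $0$ and $1$. Send $\psi$ to the map given on $[s_{i-1},s_i]$ by
\[
\bigl(T_D|_{[(i-1)/D,\,i/D]}\bigr)^{-1}\circ\psi\circ\tau .
\]
This is a contraction of the space into itself. Its fixed point $\psi$ satisfies $\psi\circ\tau=T_D\circ\psi$.

We claim that $\beta_\infty$ is constant on the fibers of $\psi$. The interval $I$ is the union of $D^n$ consecutive intervals $J$, each mapped by $\tau^n$ monotonically onto $I$. Since $T_D^n(\psi(J))=I$, no such $J$ lies in a fiber of $\psi$. So every fiber lies in two consecutive ones. Cut $I$ into $r$ intervals whose images under $\beta_\infty$ have diameter less than $\delta$. Their preimages under $\tau^n|_J$ are $r$ intervals covering $J$. As $f^n\circ\beta_\infty=\beta_\infty\circ\tau^n$, Lemma~\ref{lem:facts}~(i) gives $\diam\beta_\infty(J)\le rC\Lambda^{-n}$. Letting $n\to\infty$ proves the claim.

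Thus $\beta_\infty=\beta\circ\psi$ for a continuous surjection $\beta$, and $f\circ\beta=\beta\circ T_D$. Choose homeomorphisms $\psi_j$ of $I$ converging uniformly to $\psi$. Then $\beta_\infty\circ\psi_j^{-1}=\beta\circ\psi\circ\psi_j^{-1}$ converges uniformly to $\beta$. Hence $\beta$ is a uniform limit of embeddings.
\end{proof}

By the Sch\"onflies theorem, every embedding of $I=I\times\{0\}$ in $S^2$ extends to an embedding of $I\times[-1,1]$. In the next two proofs, $E\colon I\times[-1,1]\to S^2$ is such an extension of an embedding close to $\beta$, and $\eta>0$ is small.

\begin{proof}[\textbf{Proof of Theorem~\ref{A}}]
Part (i) is Proposition~\ref{prop:arc}. For (ii), take $\beta^\pm(s)=E(s,\pm\eta)$. For (iii), put $Z^\pm=S^2$. Only the crossing condition needs to be checked, and we use a perturbation argument like the one in \cite[Section~4.2]{AHLZ}.

Suppose that $J^\pm\subseteq I$ are compact intervals and that $\beta(J^+)$ and $\beta(J^-)$ cross in a disk $\Delta$. Identify $S^2$ with the Riemann sphere so that $\Delta$ is the closed unit disk. For $\sigma\in\{+,-\}$, write $\beta(J^\sigma)\cap\partial\Delta=\{z_0^\sigma,z_1^\sigma\}$, and choose $t_i^\sigma\in J^\sigma$ with $\beta(t_i^\sigma)=z_i^\sigma$. The four segments $[z_i^\sigma,2z_i^\sigma]$ are pairwise disjoint, and $[z_i^\sigma,2z_i^\sigma]$ is disjoint from $\beta(J^{-\sigma})$.

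Take $\beta^\pm$ as in (ii). Extend the subarc of $\beta^\sigma$ between $t_0^\sigma$ and $t_1^\sigma$ by straight segments to $2z_0^\sigma$ and $2z_1^\sigma$. If $\beta^\pm$ are close enough to $\beta$, the two resulting paths are disjoint and lie in the closed disk of radius $2$. Their endpoints are linked on its boundary, which is impossible.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{B}}]
Define $\chi\colon S^1\to I$ by $\chi(t)=\dist(2t,2\Z)$. Then $\chi\circ\mu_D=T_D\circ\chi$. So $\gamma=\beta\circ\chi$ is a surjection with $f\circ\gamma=\gamma\circ\mu_D$. It is approximated by the embeddings $t\mapsto E(\chi(t),\eta\sin2\pi t)$.
\end{proof}

\section{Twisted Latt\`es-type maps}\label{sec:mating}

In this section we prove Theorem~\ref{C}. Fix an odd integer $a\ge3$ and an even integer $b$, and put $f=f_{a,b}$ and $d=a^2$.

\subsection{The maps and their arcs}
Let $\Theta\colon\R^2\to S^2$ be the quotient map, so that $f\circ\Theta=\Theta\circ L$. We give $S^2$ the flat quotient metric. Put
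\[
P=\Theta(\Z^2),\qquad p=\Theta(0,0),\qquad q=\Theta(1,0).
\]
We call the other two points of $P$ the \emph{upper points}. The matrix $L$ is congruent to the identity modulo $2$, so $f$ fixes each point of $P$. The critical points are the points of $f^{-1}(P)\smallsetminus P$, and they have local degree two. Hence $\post f=P$ and no critical point is periodic. The map $f$ is expanding because the eigenvalues of $L$ exceed one \cite[Proposition~6.12]{BM}. Translations by $\Z^2$ induce homeomorphisms of $S^2$ that commute with $f$ and permute $P$ transitively.

Consider a path $\alpha$ whose endpoints lie in $P$ and whose interior avoids $P$. Its \emph{vector} $v(\alpha)\in\Z^2$ is the displacement of a lift to $\R^2$, and is well defined up to sign. We call $\alpha$ \emph{simple} if it is injective, except that its endpoints may coincide.

\begin{lemma}\label{lem:arcs}
Let $\alpha$ and $\alpha'$ be simple paths as above.
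\begin{enumerate}
\item If the endpoints of $\alpha$ differ, then $v(\alpha)$ is primitive, and $\alpha$ is isotopic relative to $P$ to the image of a straight segment.
\item If they coincide, then either one side of $\alpha$ contains no point of $P$ and $v(\alpha)=0$, or one side contains exactly one point of $P$. In the second case, $v(\alpha)$ is twice the vector of an arc on that side joining the base point to this point.
\item If $\alpha$ and $\alpha'$ have disjoint interiors, and their vectors are nonzero multiples of primitive vectors $w$ and $w'$, then $|\det(w,w')|\le2$.
\end{enumerate}
\end{lemma}

These are standard consequences of the classification of essential simple closed curves in $S^2\smallsetminus P$. Their isotopy classes correspond to primitive vectors up to sign, and the intersection number is $2|\det(w,w')|$; see \cite[Section~2.2.5]{FM12}. For (iii), surround the arc in (i), or the once-marked disk in (ii), by such a curve. The two curves can be drawn with at most two intersections for each common endpoint, and hence with at most four.

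\subsection{Strands of the equator}
From now on, suppose that $(g,\cE,\varphi)$ is an equatorial model of $f$. For $X\subseteq S^2$ and $z\in S^2$, write $\wh X=\varphi^{-1}(X)$ and $\wh z=\varphi^{-1}(z)$. Since $\varphi$ has degree $\pm1$, we have $\deg g=d$.

\begin{lemma}\label{lem:model}
Let $w\in S^2$, let $U$ be a small open disk around $z=f(w)$, and let $U_w$ be the component of $f^{-1}(U)$ containing $w$.
\begin{enumerate}
\item The map $g\colon\wh U_w\to\wh U$ is proper of degree $\deg_f(w)$, and $g(\wh w)=\wh z$. In particular, it is a homeomorphism if $w$ is not critical.
\item For each $r\in P$, the set $\cE\cap\wh r$ is finite and nonempty, and $g$ permutes it.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\wh U$ and $\wh U_w$ are open and connected, and $\wh U_w$ is a component of $g^{-1}(\wh U)$. Comparing degrees in $\varphi\circ g=f\circ\varphi$ gives the first assertion of (i). The second follows because $g^{-1}(\wh z)\cap\wh U_w=\wh w$.

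By (i) and $g^{-1}(\cE)=\cE$, the compact set $\varphi(\cE)$ contains all preimages of its points. So it equals $S^2$. Since $r$ is fixed and not critical, $g$ restricts to a homeomorphism of the compact set $\cE\cap\wh r$, and it multiplies small distances by $d$. A compact metric space with such a homeomorphism is finite \cite[Lemma~18.8]{Milnor06}.
\end{proof}

The components of $\cE\smallsetminus\wh P$ are the \emph{strands}. The components of $\cE\smallsetminus g^{-1}(\wh P)$ are the \emph{substrands}. Each substrand lies in a strand, and $g$ maps it homeomorphically onto a strand. Each strand $e$ is the image of $d$ substrands. By Lemma~\ref{lem:model}~(i), these give the $d$ distinct lifts of the path $\varphi|_e$ under $f$.

Let $v(e)$ be the vector of $\varphi|_e$, and let $\wt e$ be a lift of $\varphi|_e$ to $\R^2$. On a substrand $e'\subseteq e$, the path $L\circ\wt e$ is a lift of $\varphi|_{g(e')}$. Therefore $\wt e$ has displacement $\pm L^{-1}v(g(e'))$ along $e'$, and
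\begin{equation}\label{eq:sub}
Lv(e)=\sum_{e'\subseteq e}\pm\, v(g(e')).
\end{equation}

Apply Theorem~\ref{thm:approx} with $U=S^2\smallsetminus P$ and $\varepsilon(z)=\frac12\dist(z,P)$. The resulting homeomorphism $\theta$ is joined to $\varphi$ by short geodesics that avoid $P$. So the paths $\theta|_e$ are simple, have disjoint interiors, and have the same endpoints and vectors as the paths $\varphi|_e$. Thus Lemma~\ref{lem:arcs} applies to strands.

Write $v(e)=\pm(x,y)$. We call $e$ \emph{slanted} if $y\ne0$, \emph{horizontal} if $y=0\ne x$, and \emph{null} if $v(e)=0$. A horizontal strand has \emph{length} $|x|\in\{1,2\}$, and the length is $2$ exactly when the strand is a loop. Define
\[
m=\sum_{e\text{ slanted}}|y|\quad\text{and}\quad h=\sum_{e\text{ horizontal}}|x|.
\]
We have $m\ge1$, because $\varphi(\cE)$ contains both $p$ and the upper points.

\begin{prop}\label{prop:twist}
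We have $(|b|-2a)\,m\le d\,(2m+h)$.
\end{prop}

\begin{proof}
Let $s$ be the ratio $x/y$ for one slanted strand, and put $\xi(x,y)=x-sy$. By Lemma~\ref{lem:arcs}~(iii), every slanted strand satisfies $|x/y-s|\le2$, that is, $|\xi(v(e))|\le2|y|$. Hence $\sum_e|\xi(v(e))|\le2m+h$.

Since $\xi(L(x,y))=a\,\xi(x,y)+by$, a slanted strand also satisfies $|\xi(Lv(e))|\ge(|b|-2a)|y|$. Sum this over the slanted strands and apply \eqref{eq:sub}. Each strand occurs at most $d$ times on the right, which proves the inequality.
\end{proof}

The rest of the argument establishes a bound in the other direction, which does not involve $b$.

\begin{prop}\label{prop:bound}
We have $h\le20K$, where $K=(a+1)dm$.
\end{prop}

\subsection{Regular strands}
Call a horizontal strand \emph{lower} if its endpoints lie over $\{p,q\}$, and let $h_0$ be the total length of the lower strands. A lower loop at $p$ separates $q$ from the upper points, and a lower loop at $q$ separates $p$ from them. Two such loops cannot be disjoint. After composing $\varphi$ with a translation symmetry of $f$, we may therefore assume that
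\begin{equation}\label{eq:normal}
h_0\ge h/2\quad\text{and no lower strand is a loop at }q.
\end{equation}
In particular, every lower strand has an end at $\wh p$.

A strand $e$ with an endpoint over $\{p,q\}$ is \emph{flat} if none of its substrands has a slanted image. Lift a flat strand so that it starts on the $x$-axis. The endpoints of all its substrands then lie on this axis. So $e$ and the images of its substrands are null or lower. By \eqref{eq:sub}, the \emph{excess}
\[
\sum_{e'\subseteq e}|v(g(e'))|-a\,|v(e)|
\]
is a nonnegative even integer. It vanishes exactly when the lift makes no backward step, and for a null strand this means that every substrand has a null image. We call $e$ \emph{regular} if it is flat and has excess zero. The other strands with an endpoint over $\{p,q\}$ are \emph{irregular}.

\begin{lemma}\label{lem:irregular}
There are at most $K$ irregular strands.
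\end{lemma}

\begin{proof}
There are at most $m$ slanted strands, so at most $dm$ strands contain a substrand with a slanted image. In particular, the flat strands have total length at least $h_0-2dm$.

Let $e$ be a lower strand, with a lift $\wt e$ whose endpoints lie on the $x$-axis. The $d$ lifts of $\varphi|_e$ under $f$ are the paths
\[
\Theta\circ L^{-1}\bigl(\wt e+(2i,2j)\bigr),\qquad0\le i,j<a.
\]
Only the $a$ paths with $j=0$ have endpoints on $\Theta(\R\times\{0\})$. Hence the sum of $|v(g(e'))|$ over all substrands of flat strands is at most $ah_0$. The total excess is therefore at most $2adm$, and at most $adm$ flat strands have positive excess.
\end{proof}

\subsection{The rotation at a postcritical point}
A \emph{germ} is an end of a strand at $\wh p$. Let $M$ be the number of germs. Each point of $\cE\cap\wh p$ has two germs, one incoming and one outgoing. If $\omega$ denotes the number of cycles of $g$ on $\cE\cap\wh p$, then $g$ permutes the germs in $2\omega$ cycles.

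A \emph{lifted germ} is a germ together with a lift of $\varphi$ along its strand that starts at $0\in\R^2$. There are $2M$ lifted germs. Restricting such a lift to the first substrand and applying $L$ gives a lifted germ over the image germ. Denote this map of lifted germs by $R$.

We also use the critical point $c=\Theta(\wt c)$, where $\wt c=(2/a,0)$. It satisfies $f(c)=p$. To an end of a substrand at $\wh c$ we assign a lifted germ, by lifting the substrand so that it starts at $\wt c$ and applying $z\mapsto Lz-(2,0)$.

\begin{lemma}\label{lem:order}
The lifted germs can be labeled by $\Z/2M\Z$ so that the following hold, where $A^-=\{1,\dots,M\}$ and $A^+=\{M+1,\dots,2M\}$.
\begin{enumerate}
\item The labels $i$ and $i+M$ lie over the same germ, and $R$ is a translation of $\Z/2M\Z$.
\item A lifted germ of a lower strand belongs to $A^+$ if it ends on the positive $x$-axis, and to $A^-$ if it ends on the negative $x$-axis. The two ends of one lift of a null strand at $p$ belong to the same set $A^\pm$.
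\item The ends of substrands at $\wh c$ correspond bijectively to the labels. The pairs of labels at distinct points of $\cE\cap\wh c$ are unlinked.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\wt U$ be a small punctured round disk about $0$, and put $U=\Theta(\wt U)$. The space
\[
W=\{(x,z)\in\Sigma\times\wt U:\varphi(x)=\Theta(z)\}
\]
is a double cover of $\wh U$. Sending $(x,z)$ to the lift of $\theta(x)$ nearest to $z$ identifies $W$ with a connected punctured neighborhood of $0$. There the lifted germs are $2M$ disjoint arcs tending to $0$, and we label them in cyclic order.

By Lemma~\ref{lem:model}~(i), the maps $(x,z)\mapsto(x,-z)$ and $(x,z)\mapsto(g(x),Lz)$ are orientation-preserving homeomorphisms between neighborhoods of the puncture. Both permute the arcs, so both act by translations. The first translation has order two, and the second is $R$.

(ii) Let $\Gamma$ be the plane graph formed by $p$ and the closures of the paths $\theta|_e$, where $e$ is a lower strand or a null strand at $p$. By \eqref{eq:normal}, every edge of $\Gamma$ is incident to $p$. So every face has a corner at $p$. Hence there is an arc from $p$ to an upper point whose interior avoids $\Gamma\cup P$. We may choose it so that, near $p$, its interior also avoids all the other strands.

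By Lemma~\ref{lem:arcs}~(i), after an isotopy relative to $P$ this arc is $\Theta([0,w])$, where $w\in\Z^2$ is not horizontal. The isotopy changes neither vectors nor cyclic orders. The whole line $\R w$ projects onto the arc, so the interior of each lifted edge of $\Gamma$ lies on one side of this line. Near $0$, the line divides the lifted germs into two groups of consecutive labels. These groups are exchanged by $z\mapsto-z$, so each has $M$ elements. Shift the labels so that $A^+$ is the group on the side of the positive $x$-axis. This proves (ii).

(iii) Let $U_c$ be the component of $f^{-1}(U)$ surrounding $c$. For $x\in\wh U_c$, let $\lambda(x)$ be the lift of $\varphi(x)$ near $\wt c$. By Lemma~\ref{lem:model}~(i), $g\colon\wh U_c\to\wh U$ is a double cover. The map $x\mapsto(g(x),L\lambda(x)-(2,0))$ is a morphism from this cover to the connected double cover $W$, and hence a homeomorphism. This gives the bijection.

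Choose a Jordan curve around the puncture of $W$ that meets each of the $2M$ arcs exactly once. Its copy in $\wh U_c$ bounds a closed disk in $\Sigma$ containing $\wh c$. This disk meets the Jordan curve $\cE$ in pairwise disjoint arcs, one for each point of $\cE\cap\wh c$. Their pairs of endpoints are therefore unlinked.
\end{proof}

\begin{lemma}\label{lem:cycles}
We have $\omega\le K$.
\end{lemma}

\begin{proof}
If $R$ is the identity, then every point of $\cE\cap\wh p$ is fixed by $\mu_d$. In that case $\omega\le d-1\le K$.

Suppose that $R$ is not the identity. We claim that every cycle of germs contains a germ of an irregular strand. Since irregular strands have at most $2K$ germs by Lemma~\ref{lem:irregular}, the claim gives $2\omega\le2K$.

Assume that all germs in some cycle belong to regular strands. If one of these strands $e$ is null, then the endpoints of all its substrands lie in $\wh p$. As $e$ contains no point of $\wh p$, it is a single substrand. Thus the strand of the next germ is $g(e)$. It is null, and as an arc of $S^1$ it is $d$ times as long as $e$. Repeating this around the cycle gives a contradiction.

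So all strands in the cycle are regular and lower. Choose one of their lifted germs that ends on the positive $x$-axis. Its first substrand maps onto the strand of the next germ, which is lower. Since the excess is zero, this first substrand moves to the right. Hence the image under $R$ also ends on the positive $x$-axis. By Lemma~\ref{lem:order}~(ii), an entire orbit of $R$ lies in $A^+$. But that orbit is a coset of a nontrivial subgroup of $\Z/2M\Z$, so it meets every set of $M$ consecutive residues, including $A^-$. This contradiction proves the claim.
\end{proof}

\begin{lemma}\label{lem:through}
There are at most $4\omega$ regular lower strands.
\end{lemma}

\begin{proof}
Call a point of $\cE\cap\wh c$ a \emph{passage} if one of its labels lies in $A^-$ and the other in $A^+$. We first show that every regular lower strand contains a passage.

Lift the strand to a path from $0$ to $(1,0)$ or $(2,0)$. Each substrand has displacement $0$, or moves to the right by $1/a$ or $2/a$. A step of size $2/a$ comes from a lower loop, which is based at $p$ by \eqref{eq:normal}. Such a step starts at an even multiple of $1/a$. Hence no step jumps over $\wt c$, and $0<2/a<1$ shows that the path both arrives at $\wt c$ and leaves it.

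Thus a substrand arrives at $\wt c$ from the left, is followed by zero or more substrands with null images, and then a substrand leaves to the right. By Lemma~\ref{lem:order}~(ii), the end of the arriving substrand has its label in $A^-$, and that of the leaving substrand has its label in $A^+$. Each intermediate substrand has both labels in the same set. So one of the points separating consecutive substrands in this string is a passage.

It remains to count passages. Write the labels of a passage as $(i,j)$, where $1\le i\le M<j\le2M$. By Lemma~\ref{lem:order}~(iii), two passages with $i<i'$ satisfy $j'<j$. Distinct passages therefore have distinct differences $j-i\in\{1,\dots,2M-1\}$.

The image of a passage under $g$ is a point of $\cE\cap\wh p$ whose germs are $i$ and $j$ modulo $M$. By Lemma~\ref{lem:order}~(i), the difference of the two germs modulo $M$, taken up to sign, is constant on each cycle of $g$ in $\cE\cap\wh p$. Each such class has at most four representatives in $\{1,\dots,2M-1\}$. Hence there are at most $4\omega$ passages.
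\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
By \eqref{eq:normal}, there are at least $h_0/2\ge h/4$ lower strands. By Lemmas~\ref{lem:irregular}, \ref{lem:cycles}, and~\ref{lem:through}, there are at most $K+4\omega\le5K$ of them.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{C}}]
If $f_{a,b}$ is topologically conjugate to a mating, then it has an equatorial model. Combine Propositions~\ref{prop:twist} and~\ref{prop:bound} and divide by $m$. Since $a\ge3$, we obtain
\[
|b|\le2a+2a^2+20(a+1)a^4<27a^5 .
\]
This proves the first assertion.

The $k$-th iterate of $f_{3,b}$ is $f_{a',b'}$, where $a'=3^k$ and $b'=k\,3^{k-1}b$. If $b\ge81^{N+1}$ and $1\le k\le N$, then
\[
b'\ge3^{k-1}\cdot3^{4k+4}=27(a')^5 .
\]
So the first assertion applies to each of these iterates.
\end{proof}

\begin{thebibliography}{AHLZ26}

\bibitem[AHLZ26]{AHLZ}
Y.~An, Y.~M.~He, Z.~Li, and R.~Zhong, \emph{Zippers for expanding Thurston maps}, arXiv:2611.41504.

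\bibitem[BM17]{BM}
M.~Bonk and D.~Meyer, \emph{Expanding Thurston maps}, Math. Surveys Monogr. 225, Amer. Math. Soc., 2017.

\bibitem[CL24]{CL24}
D.~Calegari and I.~Loukidou, \emph{Zippers}, arXiv:2411.15610.

\bibitem[CL26]{CL26}
D.~Calegari and I.~Loukidou, \emph{CaTherine wheels}, arXiv:2604.24619.

\bibitem[CT07]{CT07}
J.~W.~Cannon and W.~P.~Thurston, \emph{Group invariant Peano curves}, Geom. Topol. 11 (2007), 1315--1355.

\bibitem[Da86]{Daverman86}
R.~J.~Daverman, \emph{Decompositions of manifolds}, Academic Press, 1986.

\bibitem[FM12]{FM12}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[Ka03]{Kameyama03}
A.~Kameyama, \emph{On Julia sets of postcritically finite branched coverings. II. $S^1$-parametrization of Julia sets}, J. Math. Soc. Japan 55 (2003), 455--468.

\bibitem[Li16]{Li16}
Z.~Li, \emph{Periodic points and the measure of maximal entropy of an expanding Thurston map}, Trans. Amer. Math. Soc. 368 (2016), 8955--8999.

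\bibitem[Me09]{Meyer09}
D.~Meyer, \emph{Expanding Thurston maps as quotients}, arXiv:0910.2003.

\bibitem[Me13]{Meyer13}
D.~Meyer, \emph{Invariant Peano curves of expanding Thurston maps}, Acta Math. 210 (2013), 95--171; section numbers refer to arXiv:0907.1536.

\bibitem[Me14]{Meyer14}
D.~Meyer, \emph{Unmating of rational maps, sufficient criteria and examples}, in Frontiers in complex dynamics, Princeton Univ. Press, 2014; arXiv:1110.6784.

\bibitem[Mi06]{Milnor06}
J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem[Si72]{Siebenmann72}
L.~C.~Siebenmann, \emph{Approximating cellular maps by homeomorphisms}, Topology 11 (1972), 271--294.

\bibitem[Wi23]{Wilkerson23}
M.~Wilkerson, \emph{Unmating of expanding Thurston maps with Julia set $\mathbb S^2$}, arXiv:2304.00159.

\bibitem[Yo48]{Youngs48}
J.~W.~T.~Youngs, \emph{Homeomorphic approximations to monotone mappings}, Duke Math. J. 15 (1948), 87--94.

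\end{thebibliography}

\end{document}
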